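# First-encounter time of two small diffusing particles in confinement: beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that two confined Brownian particles have not met by time $t$ decays as $e^{-t/T}$. We prove expansions of the decay time $T$ for a small contact distance $\rho$, in any smooth bounded domain with reflecting boundary and for any diffusivities $D_1,D_2>0$. In two dimensions, we obtain the expansion to all orders in $1/\ln(1/\rho)$. Its first three terms depend only on $D=D_1+D_2$, and the ratio $D_1/D_2$ first enters the fourth. For a disk, the constant term, previously fitted as a function of this ratio, equals $3/4$. In three dimensions, the Smoluchowski term holds with prefactor $1$, rather than the fitted value $1.2$. It is followed by the surface term $|\partial\Omega|\ln(1/\rho)/(8\pi D)$ and by a constant, which we identify. We also show that the limit $D_2\to0$ selects the least accessible fixed target, and that the prefactor doubles for very slow targets. Finally, we find the limiting difference between $T$ and the mean first-encounter time.

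## I. Introduction

When two molecules react on contact, the reaction time is their first-encounter time (FET). In free space their separation diffuses with coefficient $D=D_1+D_2$, so one of them may be regarded as fixed [1]. The case of a small fixed target is also well understood in bounded domains, where the corrections to Smoluchowski's rate involve the Neumann Green's function [2–4].

Much less is known when both particles move, because a wall couples their separation to their center of mass. The one-dimensional problem was studied in Refs. [5,6]. Lawley and Miles found the leading term of the mean FET (MFET) for small diffusing targets in three dimensions [7]. Le Vot, Yuste, Abad and Grebenkov [8] simulated two particles in a disk and in a ball of effective radius $\bar R$, and fitted the decay time by

$$T\simeq\frac{\bar R^2}{2D}\Big[\ln\frac{\bar R}{\rho}+A(D_1/D_2)\Big]\quad(d=2),\qquad T\simeq C_3\frac{\bar R^3}{3D\rho}\quad(d=3),\tag{1}$$

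with $A$ between $0.58$ and $0.71$, and $C_3\approx1.2$. They left open the derivation of Eq. (1), the function $A$, and the origin of $C_3\neq1$. They also conjectured a formula for $d>3$, and that the limit $D_2\to0$ is singular.

The closest rigorous result comes from the theory of Bose gases. Boccato and Seiringer [9] obtained the leading term of the two-body Neumann ground-state energy in a cube, for equal masses and a bounded potential. Their relative error is $O(\varepsilon\ln(1/\varepsilon))$, where $\varepsilon$ is the scaled scattering length, and they point out that the logarithm is caused by the boundary. Recently, Grebenkov *et al.* [10] derived a logarithmic expansion for a related problem by matched asymptotics: a single particle searching for a filament that stays away from the wall.

Here we answer the above questions of Ref. [8] for arbitrary smooth domains. The main results are Eqs. (13)–(16) for $d=2$, Eqs. (21), (23) and (24) for slow targets, and Eq. (25) for $d=3$. The starting point is that the one-particle Green's function also solves the two-particle equation. A discrete version of this observation is used for meeting times of random walks on graphs [11]. We also borrow the summation of logarithms from Ref. [2], and the use of approximate eigenfunctions from work on narrow escape [12]. All simulation data mentioned below are quoted from Ref. [8].

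Section II states the problem, and Sec. III derives exact relations valid in any dimension. Sections IV, V and VI treat two dimensions, slow targets and three dimensions, respectively. Section VII concludes. Technical proofs are in the appendices.

## II. Formulation and known results

### A. Two diffusing particles

As in Ref. [8], both particles have radius $\rho/2$. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be the region accessible to their centers. It is bounded, connected and smooth, and is held fixed as $\rho\to0$. For a disk or a ball, we take its radius $\bar R$ as the unit of length.

We write $r=|x_1-x_2|$, $a=D_1/D$ and $b=D_2/D=1-a$. For $d=2$, let $\Phi(r)=\ln(1/r)$ and $c_2=2\pi$. For $d\ge3$, let $\Phi(r)=r^{2-d}$ and $c_d=(d-2)|S^{d-1}|$. Set

$$L=\Phi(\rho),\qquad \chi=(L-\Phi(r))_+,\qquad k=|\Omega|/c_d,\qquad t_0=k/D.\tag{2}$$

An overbar denotes the average over $\Omega$, and $\langle\cdot\rangle$ the average over $\Omega^2=\Omega\times\Omega$. A hat denotes restriction to the diagonal, $\hat f(x)=f(x,x)$. The operator $-t_0(D_1\Delta_1+D_2\Delta_2)$ with reflecting boundary has the energy form

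$$\mathcal E(f,v)=\langle\tilde\nabla f\cdot\tilde\nabla v\rangle,\qquad\tilde\nabla=\sqrt k\,(\sqrt a\,\nabla_1,\sqrt b\,\nabla_2).\tag{3}$$

We abbreviate $\mathcal E(f)=\mathcal E(f,f)$, and write $\mathcal E_+$ when the integrand is restricted to $r>\rho$.

Let $V$ be the closure in $H^1(\Omega^2)$ of the smooth functions vanishing near $\{r\le\rho\}$. Write the MFET as $t_0u(x_1,x_2)$ and the decay time as $T=t_0\theta$. Then $1/\theta$ is the minimum of $\mathcal E(v)/\langle v^2\rangle$ on $V$. It is attained at some $U\ge0$ with $\langle U^2\rangle=1$. The functions $u,U\in V$ satisfy

$$\mathcal E(u,v)=\langle v\rangle,\qquad\mathcal E(U,v)=\theta^{-1}\langle Uv\rangle\qquad(v\in V).\tag{4}$$

We put $\tau=\langle u\rangle$. Constants $C$ never depend on $\rho$ or on the positions. Except in Sec. V, $a\in(0,1)$ is fixed.

### B. Static target

Let $g$ be $c_d$ times the Neumann Green's function of $\Omega$. It is symmetric, has zero mean in each variable, and satisfies

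$$k\,\overline{\nabla g(\cdot,y)\cdot\nabla\phi}=\phi(y)-\bar\phi\tag{5}$$

for smooth $\phi$. Its regular part is $q=g-\Phi(r)$, and we set $\omega=\hat q$.

For $d=2,3$, a particle of diffusivity $D$ searching for a target fixed at $y$ has decay time $t_0\theta_*(y)$, with $\theta_*(y)=L+\omega(y)+o(1)$ [3,4]. The same references give, with $s=|y|^2$,

$$\omega=-\ln(1-s)+s-\tfrac34\quad\text{(disk)},\qquad\omega=\tfrac1{1-s}-\ln(1-s)+s-\tfrac{14}5\quad\text{(ball)}.$$

Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$, and let $\ell=r+\delta(x_2)$. For $x_2$ near $\partial\Omega$, let $x_2^*$ be its mirror image. We use the following standard estimates (see Appendix A):

$$|\nabla g|\le Cr^{1-d},\qquad|\nabla q|\le C\ell^{1-d},\tag{6}$$

$$q=\Phi(|x_1-x_2^*|)+\begin{cases}O(1)&(d=2),\\O(1+|\ln\ell|)&(d=3).\end{cases}\tag{7}$$

The distance $|x_1-x_2^*|$ is comparable to $\ell$. Hence, throughout $\Omega^2$, $q=-\ln\ell+O(1)$ for $d=2$, and $-C\le q\le C/\ell$ for $d=3$.

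## III. Exact relations

### A. Reduction to the one-particle Green's function

Apply Eq. (5) in each variable and add the results with weights $a$ and $b$. For smooth $v$ and *every* ratio $D_1/D_2$, this gives

$$\mathcal E(g,v)=\overline{\hat v}-\langle v\rangle.\tag{8}$$

On $\{r>\rho\}$, define $h=u+g-L=u-\chi+q$. By Eqs. (4) and (8), $\mathcal E_+(h,v)=0$ for all $v\in V$. Thus $h$ minimizes $\mathcal E_+$ on $q+V$.

Taking $v=u-\chi$ in Eq. (8) gives $\tau-\langle\chi\rangle=\mathcal E_+(g,q-h)$. Since $\mathcal E_+(g,h)=\mathcal E_+(h-u,h)=\mathcal E_+(h)$, we obtain

$$\tau=\langle\chi\rangle+\mathcal E_+(g,q)-\mathcal E_+(h).\tag{9}$$

Because $g$ and $q$ are symmetric, only the last term depends on $D_1/D_2$.

### B. Decay time and MFET

From $\tau^2\le\langle u^2\rangle\le\theta\,\mathcal E(u)=\theta\tau$ and $\mathcal E(u-\chi)\ge0$, we get

$$\theta\ge\tau\ge2\langle\chi\rangle-\mathcal E(\chi)\ge L-C,$$

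uniformly in $a$. Equation (4) also gives $\theta=\langle uU\rangle/\langle U\rangle$, that is, $\theta-\tau=\mathrm{Cov}(u,U)/\langle U\rangle$. By the Poincaré inequality on $\Omega^2$, $\mathrm{Var}\,U\le C/\theta$ and $\mathrm{Var}\,u\le C\tau$. Hence $U\to1$ in $L^2$, and for small $\rho$

$$0\le\theta-\tau\le C\sqrt{\mathrm{Var}(u)/\theta}\le C'.\tag{10}$$

For $d\ge4$, Eq. (6) shows that $\mathcal E_+(g,q)$ and $\mathcal E_+(h)\le\mathcal E_+(q)$ are $O(\rho^{3-d})$. Since $\langle\chi\rangle=L+O(1)$, Eqs. (9) and (10) yield

$$T=\frac{|\Omega|}{c_dD\rho^{d-2}}\,[1+O(\rho)]\qquad(d\ge4).\tag{11}$$

This proves the formula conjectured in Ref. [8], with prefactor $1$.

For $d=2,3$ and fixed distinct starting points in $\Omega$, we claim that

$$\mathrm{MFET}=T-t_0\,g(x_1,x_2)+o(1),\qquad\theta-\tau\to0.\tag{12}$$

Thus, for small $\rho$, the MFET exceeds $T$ where $g<0$ and is below $T$ where $g>0$.

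To prove this, let $h_0=q\Phi/L\in q+V$ and $v_\rho=h-h_0\in V$. Then

$$u=\chi(1-q/L)+v_\rho,\qquad\mathcal E(v_\rho)=\mathcal E_+(h_0)-\mathcal E_+(h).$$

We need two facts: $\mathcal E(v_\rho)$ is bounded, and $\nabla v_\rho\to0$ in $L^2$ on every fixed set $\{r\ge r_0\}$ with $r_0>0$. For $d=2$ both hold because Eqs. (6) and (7) give $\mathcal E_+(h_0)=O(1/L)$. For $d=3$ they are proved in Appendix C.

By Rellich's theorem, $v_\rho-\langle v_\rho\rangle\to0$ in $L^2$. By dominated convergence, $\chi(1-q/L)-L\to-g$ in $L^2$. Hence $u-\tau+g\to0$ in $L^2$. In particular $\mathrm{Var}\,u$ is bounded, so Eq. (10) gives $\theta-\tau\to0$. Finally, $a\Delta_1+b\Delta_2$ annihilates $u-\tau+g$ for $r>\rho$, so the convergence is pointwise off the diagonal.

## IV. Results in two dimensions

### A. Long-time decay

Let $0=\mu_0<\mu_1\le\dots$ be the Neumann eigenvalues of $-k\Delta$ in $\Omega$. The real eigenfunctions $\phi_n$ are normalized by $\overline{\phi_n^2}=1$. For a function $\sigma$ on $\Omega$, write $\sigma_{mn}=\overline{\sigma\phi_m\phi_n}$. Put $Z_j=\sum_{n\ge1}\mu_n^{-j}$ and $\tilde\omega=\omega-\bar\omega$.

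We prove that there are coefficients $A_j$ such that, for every $N$,

$$\boxed{\,T=\frac{|\Omega|}{2\pi D}\Big[L+\sum_{j=0}^{N-1}\frac{A_j}{L^j}+O(L^{-N})\Big],\qquad L=\ln\frac1\rho.\,}\tag{13}$$

The first coefficients are

$$A_0=\bar\omega,\qquad A_1=Z_2-\overline{\tilde\omega^2},\tag{14}$$

$$A_2=\overline{\omega\tilde\omega^2}-2\langle\tilde\omega(x_1)g^2\rangle+Z_3-A_0Z_2+\Psi(a).\tag{15}$$

In these, the ratio of diffusivities enters only through

$$\Psi(a)=\Big(\frac1{ab}-1\Big)\beta-\sum_{m,n\ge1}\frac{ab\,(\mu_m-\mu_n)^2\,\omega_{mn}^2}{\mu_m\mu_n(a\mu_m+b\mu_n)},\qquad\beta=\sum_{n\ge1}\frac{\omega_{n0}^2}{\mu_n}.\tag{16}$$

Here $\beta>0$, because $\omega$ diverges at the wall and so is not constant. The double sum converges (Appendix B). It is at most twice its value at $a=1/2$, since $a\mu_m+b\mu_n\ge ab(\mu_m+\mu_n)$. Therefore $A_2=\beta/(ab)+O(1)$ uniformly in $a$, and $A_2$ does depend on $D_1/D_2$ in every domain.

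### B. Derivation

We construct an approximate eigenfunction of the form $f\chi$, which vanishes exactly at contact. Let $X=\bigcup_{p>2}W^{1,p}(\Omega^2)$. Appendix B constructs a linear map $\mathcal Q_0:X\to X$, independent of $\rho$, with $\mathcal Q_01=q$. Its defining property is that $Wf:=-f\ln r+\mathcal Q_0f$ has zero mean and satisfies

$$\mathcal E(Wf,v)=\overline{\hat f\hat v}-\overline{\hat f}\,\langle v\rangle\tag{17}$$

for smooth $v$. In other words, $Wf$ is the potential of the density $\hat f$ placed on the diagonal.

Let $\mathcal G$ be the inverse of the Neumann operator associated with $\mathcal E$, acting on functions of zero mean. For $n\ge1$, the operators $\mathcal Q_n=\mathcal G^nW$ also map $X$ into $X$. Consider the equation

$$Lf+\sum_{n\ge0}\vartheta^{-n}\mathcal Q_nf=\vartheta\qquad\text{on }\Omega^2.\tag{18}$$

We solve it in formal series $f=1+\sum_{j\ge1}f_jL^{-j}$ and $\vartheta=L+\sum_{j\ge0}A_jL^{-j}$, with $\overline{\hat f_j}=0$. At order $L^{-j}$ it reads $f_{j+1}+F_j=A_j$, where $F_j\in X$ is known from lower orders. This determines $A_j=\overline{\hat F_j}$ and then $f_{j+1}$. In particular,

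$$F_0=q,\qquad F_1=\mathcal Q_0f_1+\mathcal Q_11,\qquad F_2=\mathcal Q_0f_2+\mathcal Q_1f_1+\mathcal Q_21-A_0\mathcal Q_11.$$

To justify the series, truncate $f$ after $f_N$ and $\vartheta$ after $A_{N-1}$, and set

$$\psi=\vartheta-\sum_{n=0}^N\vartheta^{-n}\mathcal G^nWf.$$

For $r>\rho$ we have $\psi=f\chi+\mathcal R$, where $\mathcal R=\vartheta-Lf-\sum_{n\le N}\vartheta^{-n}\mathcal Q_nf$. By construction, $\mathcal R=O(L^{-N})$ in $H^1$. On the other hand, Eq. (17) gives, for $v\in V$,

$$\mathcal E(\psi,v)=\vartheta^{-1}\langle\psi v\rangle+\vartheta^{-N-1}\langle v\,\mathcal G^NWf\rangle.$$

Take $v=U$, which is bounded in $H^1$, and use Eq. (4) with the test function $f\chi\in V$. This gives

$$(\theta^{-1}-\vartheta^{-1})\langle f\chi U\rangle=O(L^{-N}).$$

Both $U$ and $f\chi/L$ tend to $1$ in $L^2$, so $\theta-\vartheta=O(L^{1-N})$. Since $N$ is arbitrary, Eq. (13) follows.

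It remains to evaluate the coefficients. For $f,f'\in X$ with traces $\sigma,\sigma'$, let $\mathcal B_n(f,f')=\overline{\sigma'\,\widehat{\mathcal Q_nf}}$. Appendix B shows that $\mathcal B_2(1,1)=Z_3$ and

$$\mathcal B_0(f,f')=\overline{\omega\sigma\sigma'}+\sum_{m,n\ge0}w_{mn}\sigma_{mn}\sigma'_{mn},\qquad\mathcal B_1(f,f')=\sum_{m,n\ge0}\frac{\sigma_{mn}\sigma'_{mn}}{(a\mu_m+b\mu_n)^2},\tag{19}$$

$$w_{mn}=\frac1{a\mu_m+b\mu_n}-\frac a{\mu_m}-\frac b{\mu_n},$$

where fractions with zero denominator are omitted. Both forms are symmetric.

We find $A_0=\bar\omega$, $\hat f_1=-\tilde\omega$, and $A_1=\overline{\omega\hat f_1}+Z_2$, which is Eq. (14). Next,

$$\mathcal B_0(f_2,1)=\overline{\omega\hat f_2}=-\overline{\hat f_1\hat f_2}=\overline{\hat f_1\hat F_1}=\mathcal B_0(f_1,f_1)+\mathcal B_1(1,f_1).$$

Hence $A_2=\mathcal B_0(f_1,f_1)+2\mathcal B_1(1,f_1)+Z_3-A_0Z_2$. Equations (15) and (16) follow because, for $m,n\ge1$,

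$$w_{n0}+w_{0n}=\frac{(ab)^{-1}-1}{\mu_n},\qquad w_{mn}=-\frac{ab(\mu_m-\mu_n)^2}{\mu_m\mu_n(a\mu_m+b\mu_n)}.$$

### C. The disk

Here $k=1/2$, and $s=|y|^2$ is uniform on $(0,1)$. Thus $\bar\omega=1+\frac12-\frac34=\frac34$ and $\overline{\tilde\omega^2}=1+\frac1{12}+\frac12=\frac{19}{12}$.

The nonzero eigenvalues are $\alpha^2/2$, where $\alpha$ runs over the positive zeros of $J_m'$. The sums $\sum\alpha^{-4}$ follow from the first three Taylor coefficients of $J_m'$ and give

$$Z_2=4\Big[\frac1{192}+2\sum_{m\ge1}\frac{m^2+8m+8}{16m^2(m+1)^2(m+2)}\Big]=\frac{5\pi^2}{12}-\frac{155}{48}.$$

Restoring units, we obtain, for every ratio $D_1/D_2$,

$$T=\frac{\bar R^2}{2D}\Big[\ln\frac{\bar R}\rho+\frac34-\frac{77/16-5\pi^2/12}{\ln(\bar R/\rho)}+O\Big(\frac1{\ln^2(\bar R/\rho)}\Big)\Big].\tag{20}$$

Solving the radial Poisson equation with source $\tilde\omega$ also gives

$$\beta=\int_0^1\frac{(1-s)^2}{2s}\Big[\ln(1-s)-\frac s2\Big]^2ds=\zeta(3)-\frac{305}{288}\approx0.143.$$

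The function $A(D_1/D_2)$ in Eq. (1) is therefore the constant $3/4$. The fitted values $0.58$, $0.61$ and $0.71$, for ratios $1$, $2$ and $9$, are effective values at $L\approx2$–$3$. Their trend is consistent with $A_1\approx-0.700$ and with the growth of $\Psi$. For $\bar R=9.5$ and $\rho=D=1$, the successive truncations of Eq. (20) are $101.6$, $135.4$ and $121.4$. The simulated value for identical particles is about $127$ [8].

## V. Transition from mobile to immobile target

### A. Particles of fixed size

The quantity $1/\theta$ is a minimum of affine functions of $a$, so it is concave. It is also symmetric under $a\leftrightarrow b$. At fixed $D$, the decay time is therefore smallest for $D_1=D_2$ and is nondecreasing in $|D_1-D_2|$. Its limit is

$$\lim_{D_2\to0}T=t_0\sup_{y\in\Omega}\theta_*(y).\tag{21}$$

To see this, first drop the $x_2$ gradient from $\mathcal E(U)$, which gives

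$$\theta^{-1}\ge a\,\langle U^2/\theta_*(x_2)\rangle.\tag{22}$$

Conversely, take a trial function $\varphi(x_1)\zeta(x_2)$. Let $\varphi$ be nearly optimal for a target fixed at $y$ and vanish in a neighborhood of that target. Let $\zeta$ be supported close enough to $y$ that the product lies in $V$. As $b\to0$, its Rayleigh quotient tends to that of $\varphi$.

The limit is thus singular, as conjectured in Ref. [8]. It selects the least accessible target position, whatever the starting point.

### B. Small and very slow targets

As $\rho\to0$ with $0<b\le1/2$ varying arbitrarily, we prove that

$$T=\frac{|\Omega|}{2\pi D}\Big[\ln\frac1\rho+\ln\frac1{\rho+\sqrt b}\Big][1+o(1)]\qquad(d=2),\tag{23}$$

$$\frac{4\pi D\rho\,T}{|\Omega|}\to\begin{cases}1&\text{if }b/\rho^3\to\infty,\\2&\text{if }b/\rho^3\to0\end{cases}\qquad(d=3).\tag{24}$$

For $b$ bounded below, these follow from Eqs. (13) and (25) by monotonicity. We may therefore assume $b\to0$. Constants in this subsection are independent of $b$. For a layer width $\eta$, define

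$$g_{\max}(\eta)=\sup\{g:r=\rho,\ \delta(x_2)\ge\eta\},\qquad g_{\min}(\eta)=\inf\{g:r\le\rho,\ \delta(x_2)\le\eta\}.$$

Both are of order $L$.

(i) *If $\eta\to0$ and $\eta^2/(bL)\to0$, then $\theta\le[1+o(1)]\,g_{\max}(\eta)$.*

For a target fixed at $y$ with $\delta(y)\ge\eta$, the maximum principle bounds the scaled mean search time by $g_{\max}-g(\cdot,y)$. The argument for Eq. (10), applied in one variable, then gives $\theta_*(y)\le g_{\max}+C$.

Since $\theta\ge L-C$, we have $\|\nabla_2U\|_2^2\le C/(bL)$. By the trace inequality, the mass of $U^2$ in the layer $\delta(x_2)<\eta$ is at most $C\eta(1+\|\nabla_2U\|_2)$, which tends to zero. Now apply Eq. (22).

(ii) *If $\eta^2/(bL)\to\infty$, then $\theta\ge[1-o(1)]\,g_{\min}(\eta)$.*

Take $v=\zeta(x_2)(g_{\min}-g)_+\in V$, with $\zeta=(1-\delta/\eta)_+$. Since $g$ has zero mean, $\langle v^2\rangle\ge g_{\min}^2\overline{\zeta^2}$. Using Eq. (5) for the $x_1$ gradient and Eq. (6) for the $x_2$ gradient, we get

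$$\mathcal E(v)\le\big(g_{\min}+C+CbL+CbL^2/\eta^2\big)\overline{\zeta^2}=[1+o(1)]\,g_{\min}\overline{\zeta^2}.$$

This proves (ii).

For $d=2$ we have $g=-\ln(r\ell)+O(1)$. Choosing $\eta=\sqrt b$ in (i) and $\eta=L\sqrt b$ in (ii) proves Eq. (23).

For $d=3$ and $b\gg\rho^3$, choose $\eta\to0$ with $\rho\ll\eta\ll\sqrt{b/\rho}$. Then $g_{\max}\le L+C/\eta$, and (i) together with $\theta\ge L-C$ gives the first case of Eq. (24).

For $d=3$ and $b\ll\rho^3$, choose $\sqrt{b/\rho}\ll\eta\ll\rho$ in (ii) and $\eta=0$ in (i). We have $|x_1-x_2^*|\le r+2\delta(x_2)$. At $r=\rho$, Eq. (A1) gives $|x_1-x_2^*|^2\ge\rho^2-C\rho^3$. By Eq. (7), both bounds are then $[2+o(1)]L$, which gives the second case.

## VI. Results in three dimensions

### A. Long-time decay

By Eq. (7), $\omega=1/(2\delta)+O(|\ln\delta|)$ near the wall. Its integral diverges, but it has a finite part

$$\omega_\Omega=\lim_{\eta\to0}\Big[\int_{\delta>\eta}\omega\,dy-\frac{|\partial\Omega|}2\ln\frac1\eta\Big].$$

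We prove that

$$\boxed{\,T=\frac1{4\pi D}\Big[\frac{|\Omega|}\rho+\frac{|\partial\Omega|}2\ln\frac1\rho+\omega_\Omega+\kappa(a)|\partial\Omega|+o(1)\Big].\,}\tag{25}$$

The coefficient $\kappa$ is the same for all domains. For every $a$,

$$\kappa(a)=\frac38+\frac{\pi^2}{32}-e(a),\qquad0.06<\kappa(a)<0.23.\tag{26}$$

The number $e(a)$ describes two particles near a flat wall. Let $Y=(\xi,z_1,z_2)\in\mathbb R^2\times\mathbb R_+^2$ collect their lateral separation and their heights, and let $r_\pm^2=|\xi|^2+(z_1\pm z_2)^2$. Then $e(a)$ is the infimum of

$$E(H)=\frac1{4\pi}\int_{r_->1}\big[|\nabla_\xi H|^2+a(\partial_{z_1}H)^2+b(\partial_{z_2}H)^2\big]dY\tag{27}$$

over functions with $H=1/r_+$ on $r_-=1$.

### B. Derivation

By Eq. (12), it suffices to expand $\tau$. By symmetry, $\mathcal E_+(g,q)$ can be computed using the $x_1$ gradient alone. Green's formula then gives $\mathcal E_+(g,q)=\overline{j_\rho}-\langle q1_{r>\rho}\rangle$, where

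$$j_\rho(y)=\frac1{4\pi}\int_{x\in\Omega,\ |x-y|=\rho}q\,(\rho^{-2}-\partial_rq)\,dS_x.$$

Since $\langle g\rangle=0$, we also have $\langle\chi-q1_{r>\rho}\rangle=L+\langle(g-L)1_{r\le\rho}\rangle=L+O(\rho^2)$. Equation (9) becomes

$$\tau=\frac1\rho+\overline{j_\rho}-\mathcal E_+(h)+O(\rho^2).\tag{28}$$

Everywhere $|j_\rho|\le C/\rho$. For $\delta(y)>\rho$, we use $\Delta_xq=1/k$. The mean-value property, the divergence theorem and Eq. (6) give

$$j_\rho=\omega+O(\rho^2)+O(\rho^3/\delta^4).$$

Near the wall, in coordinates scaled by $\rho$, Eq. (7) gives $\rho q\to1/r_+$. Interior elliptic estimates extend this convergence to the gradient. Hence $\rho j_\rho\to j(z)$ at $\delta(y)=\rho z$, where

$$j(z)=\frac12\int_{\max(-1,-z)}^1\Big(\frac1{r_+}+\frac{1+2zc}{r_+^4}\Big)dc,\qquad r_+^2=1+4zc+4z^2.$$

Explicitly,

$$j(z)=\begin{cases}\dfrac12+\dfrac{\ln(1+2z)}{8z}-\dfrac z4+\dfrac1{4(1+2z)}&(z\le1),\\[2mm]\dfrac1{2z}+\dfrac1{8z}\ln\dfrac{2z+1}{2z-1}-\dfrac1{2(4z^2-1)}&(z\ge1).\end{cases}\tag{29}$$

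By dominated convergence, $\int_\Omega j_\rho-\int_{\delta>\rho}\omega$ tends to $|\partial\Omega|$ times

$$\int_0^\infty\Big(j-\frac{1_{z>1}}{2z}\Big)dz=\frac38+\frac{\mathrm{Li}_2(\frac12)-\mathrm{Li}_2(-\frac12)-\mathrm{Li}_2(-2)}8=\frac38+\frac{\pi^2}{32}.$$

Finally, Appendix C proves that

$$|\Omega|\,\mathcal E_+(h)\to|\partial\Omega|\,e(a).\tag{30}$$

Substitution into Eq. (28) gives Eq. (25). The bounds in Eq. (26) are proved in Appendix D.

### C. The ball

Integrating the expression for $\omega$ in Sec. II B gives $\omega_\Omega/|\Omega|=-\frac{38}{15}-\frac12\ln2$. With $\varepsilon=\rho/\bar R$,

$$T=\frac{\bar R^3}{3D\rho}\Big[1+\frac32\varepsilon\ln\frac1\varepsilon+\Big(3\kappa(a)-\frac{38}{15}-\frac{\ln2}2\Big)\varepsilon+o(\varepsilon)\Big].\tag{31}$$

Thus $C_3=1$. The apparent prefactor approaches this value slowly and from above, because encounters are less frequent near the wall.

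Equation (31) does not reproduce the number $1.2$ itself. The simulations of Ref. [8] have $\varepsilon\ge1/7.5$, where the displayed terms sum to less than $1.12$. At those sizes more than a third of the ball lies within $\rho$ of the wall, and the remainder need not be small.

## VII. Conclusions

We have replaced the empirical laws (1) by proved expansions in arbitrary smooth domains. Equation (8) explains why simulations saw so little dependence on $D_1/D_2$. In two dimensions this ratio first appears at relative order $1/\ln^3(1/\rho)$. In three dimensions it cannot appear before relative order $\rho$. The ratio changes the leading term only for very slow targets, whose longest survival occurs near the wall.

Several questions remain. The function $\kappa(a)$ is characterized variationally and bounded, but we have no closed form for it. A quantitative comparison with the three-dimensional data requires the next term of Eq. (31). We have not determined the crossover in Eq. (24) at $b\sim\rho^3$, nor treated unequal radii or partial reactivity.

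## Appendix A: Estimates of the Green's function

The first bound in Eq. (6) is classical for smooth domains [13]. It implies $|g|\le C(1+|\Phi|)$. The function $\nabla_1q$ is $O(r^{1-d})$ and is harmonic in $x_1$. By the maximum principle it is also $O(\delta(x_2)^{1-d})$. Together with symmetry, this gives the second bound.

Let $y$ be near the wall, $s_0$ its nearest boundary point, and $n_0$ the inward normal there. Then

$$|x-y^*|^2=|x-y|^2+4\delta(y)\,n_0\cdot(x-s_0).\tag{A1}$$

The function $Q(x)=q(x,y)-\Phi(|x-y^*|)$ has constant Laplacian and bounded mean. Its normal derivative is minus that of $\Phi(|x-y|)+\Phi(|x-y^*|)$.

For $s\in\partial\Omega$, both $n(s)\cdot(s-s_0)$ and $n_0\cdot(s-s_0)$ are $O(|s-y|^2)$. By Eq. (A1), the two terms proportional to $\delta(y)\,n(s)\cdot n_0$ cancel up to $O(|s-y|^{2-d})$. Hence $|\partial_nQ(s)|\le C|s-y|^{2-d}$, and Green's formula gives

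$$|Q(x)|\le C+C\int_{\partial\Omega}|g(x,s)|\,|s-y|^{2-d}\,ds.$$

This is bounded for $d=2$. For $d=3$ it is $O(1+|\ln\ell|)$, because $|x-s|+|y-s|\ge\ell/2$. This proves Eq. (7).

## Appendix B: Potentials supported on the diagonal in two dimensions

Let $p'=p/(p-1)$. We use three standard facts.

1. For $p>2$, the map $f\mapsto\hat f$ is bounded from $W^{1,p}(\Omega^2)$ to $L^p(\Omega)$. This follows from $W^{1,p}(\Omega)\subset C(\bar\Omega)$ at fixed $x_2$. Equation (8) therefore extends to $v\in X$.
2. Hardy's inequalities hold: $\|v/r\|_p\le C\|v\|_{W^{1,p}}$ for $p<2$, and $\|f/\ell\|_p\le C\|f\|_{W^{1,p}}$ for $p<3$. The thresholds are the codimensions of the diagonal and of the curve $\{(s,s):s\in\partial\Omega\}$.
3. Since $\Omega^2$ is Lipschitz, there is $p_0>2$ with the following property [14]. If $2\le p<p_0$ and $F$ is a bounded functional on $W^{1,p'}$ with $F(1)=0$, then the solution of $\mathcal E(\psi,\cdot)=F$ obeys $\|\nabla\psi\|_p\le C\|F\|$. In particular, $\mathcal G$ maps zero-mean $L^2$ functions into $X$.

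*Construction.* For $f\in W^{1,p}$ with $2<p<\min(p_0,3)$, define $\mathcal Kf$ by $\langle\mathcal Kf\rangle=-\langle fg\rangle$ and

$$\mathcal E(\mathcal Kf,v)=\langle fv\rangle-\overline{\hat f}\langle v\rangle+\langle v\,\tilde\nabla g\cdot\tilde\nabla f\rangle-\langle g\,\tilde\nabla f\cdot\tilde\nabla v\rangle.$$

The right side vanishes at $v=1$ by Eq. (8). For $2<\tilde p<p$, it is bounded on $W^{1,\tilde p'}$. This follows from Eq. (6), the first Hardy inequality, and the integrability of all powers of $g$. Thus $\mathcal K:W^{1,p}\to W^{1,\tilde p}$ is bounded. The second Hardy inequality gives the same conclusion for $f\mapsto fq$.

Set $\mathcal Q_0f=fq+\mathcal Kf$, so that $Wf=fg+\mathcal Kf$. The product rule and Eq. (8), tested with $fv$, give Eq. (17). Also $\mathcal K1=0$.

*Spectral formulas.* By Eq. (17), the coefficients of $Wf$ in the basis $\phi_m(x_1)\phi_n(x_2)$ are $\sigma_{mn}/(a\mu_m+b\mu_n)$. For any $\psi\in X$ with coefficients $\psi_{mn}$,

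$$\overline{\sigma'\hat\psi}=\lim_{t\downarrow0}\sum_{m,n}e^{-t\mu_m}\psi_{mn}\sigma'_{mn}.\tag{B1}$$

To see this, apply the Neumann heat semigroup in $x_1$, which is a strongly continuous contraction on $C(\bar\Omega)$, and use Parseval's identity. Since $Wf\in L^2$, Eq. (B1) gives the stated values of $\mathcal B_1$ and $\mathcal B_2(1,1)$.

For $\mathcal B_0$, first take $f$ and $f'$ smooth. If $\hat f=0$, then $Wf=0$, so $\mathcal Kf=-fg$ has zero trace. We may therefore replace $f$ by $b\sigma(x_1)+a\sigma(x_2)$. Since $g=\sum_{n\ge1}\phi_n(x_1)\phi_n(x_2)/\mu_n$, the coefficients of $\mathcal Kf=Wf-fg$ are then $w_{mn}\sigma_{mn}$.

Insert these in Eq. (B1) with $\sigma'=\sigma$. The terms with $mn=0$ sum to at most $C\|\sigma\|_2^2$. The others all have the same sign. By monotone convergence and the boundedness of $\mathcal K$,

$$\sum_{m,n}|w_{mn}|\sigma_{mn}^2\le C\|f\|_{W^{1,p}}^2.$$

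By the Cauchy–Schwarz inequality, the series for $\mathcal B_0$ in Eq. (19) converges absolutely and equals the limit (B1). The same bound extends the formula to $X$ by density.

## Appendix C: The boundary layer in three dimensions

*Half-space problem.* Let $H_0=1/(r_-r_+)$. For an admissible $H$ of finite energy, extend $\varphi=H-H_0$ by zero to the tube $r_-\le1$, and then by reflection to $\mathbb R^4$. By Sobolev's inequality, $\varphi$ differs from an $L^4$ function by a constant. This constant is zero, because the tube has infinite volume.

Cutting off, dilating and mollifying now show that the infimum $e(a)$ may be taken over smooth, compactly supported $\varphi$ that vanish near the tube. By convexity, we may also take $\varphi$ radial in $\xi$.

*Coordinates.* Up to a null set, split $\partial\Omega$ into finitely many patches with smooth orthonormal frames. With $n$ the inward normal, put

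$$x_2=s+\rho z_2n(s),\qquad x_1=s'+\rho z_1n(s'),\qquad s'=\exp_s(\rho\xi).$$

Call $\{|Y|\le N\}$ the core. For $F(s,Y)=\rho f(x_1,x_2)$, the contribution of the core to $|\Omega|\mathcal E_+(f)$ is

$$\frac{1+O_N(\rho)}{4\pi}\int_{r>\rho}\big[a|\nabla_\xi F|^2+b|\nabla_\xi F-\rho\nabla_sF|^2+a(\partial_{z_1}F)^2+b(\partial_{z_2}F)^2\big]ds\,dY.\tag{C1}$$

For $h_0=\rho q/r$, the rescaled function and its gradient converge boundedly in the core to those of $H_0$, as in Sec. VI B. Moreover $|\nabla h_0|\le C\rho/(r^2\ell)$. Outside the core $\ell\ge N\rho/C$, so the energy of $h_0$ there is at most

$$C\rho^2\int_\rho^\infty\frac{dr}{r^2}\int_{N\rho/C}^\infty\frac{d\ell}{\ell^2}\le\frac{C'}N.\tag{C2}$$

In particular, $\mathcal E(v_\rho)\le\mathcal E_+(h_0)\le C$.

*Upper bound.* For $\varphi$ as above, $h_0+\rho^{-1}\varphi(Y)$ does not depend on the frames and lies in $q+V$. The minimality of $h$ and Eqs. (C1) and (C2) give $\limsup|\Omega|\mathcal E_+(h)\le|\partial\Omega|E(H_0+\varphi)$. Now minimize over $\varphi$.

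*Lower bound.* Let $F_\rho=\rho v_\rho$. By Eq. (C1), $\nabla_YF_\rho$ and $\rho\nabla_sF_\rho$ are bounded in $L^2$ on each core. So is $F_\rho$, by the Poincaré inequality, since it vanishes for $r_-\le1/2$.

Along a subsequence, $F_\rho$ and $\nabla_YF_\rho$ converge weakly on every core to some $F$ and $\nabla_YF$, with $F=0$ for $r_-<1$. Also $\rho\nabla_sF_\rho\rightharpoonup0$, because $\rho F_\rho\to0$. Weak lower semicontinuity in Eq. (C1), followed by $N\to\infty$, gives

$$\liminf|\Omega|\mathcal E_+(h)\ge\int_{\partial\Omega}E\big(H_0+F(s,\cdot)\big)\,ds\ge|\partial\Omega|\,e(a).$$

This proves Eq. (30).

The lower bound used only the cores, so the energy of $h$ on any fixed set $\{r\ge r_0\}$ tends to zero. The same holds for $h_0$ by Eq. (C2), and hence for $v_\rho$. This completes the proof of the two facts used in Sec. III B.

## Appendix D: Bounds on the wall coefficient

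For an upper bound on $e(a)$, use $H_0$. By symmetry its energy does not depend on $a$. Pass to the variables $z_1\pm z_2$ and integrate out $r_-$ by homogeneity. With $c=\cos\alpha$,

$$E(H_0)=\frac14\int_0^1dc\int_c^\infty\Big[\frac1{\sin^2\alpha+v^2}+\frac{1+2\sin^2\alpha}{(\sin^2\alpha+v^2)^2}\Big]dv$$

$$=\frac14\int_0^{\pi/2}\Big[2\alpha-\sin\alpha\cos\alpha+\frac{\alpha-\sin\alpha\cos\alpha}{2\sin^2\alpha}\Big]d\alpha=\frac{\pi^2}{16}.$$

Hence $\kappa\ge3/8-\pi^2/32>0.06$.

For a lower bound, take $H=H_0+\varphi$ as in Appendix C and fix $z_2=z$. The function $g_0=1/r_-+1/r_+$ is harmonic in $(\xi,z_1)$ for $r_->1$. It has no flux through the wall and total flux $4\pi$ through $r_-=1$. Green's formula in these three variables gives

$$\frac1{4\pi}\int\nabla g_0\cdot\nabla H=j(z),\qquad\frac1{4\pi}\int|\nabla g_0|^2=1+j(z).$$

Apply the Cauchy–Schwarz inequality and integrate over $z$. Repeat with the particles exchanged, and add the two bounds with weights $a$ and $b$. The result is

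$$e(a)\ge\int_0^\infty\frac{j^2}{1+j}\,dz.$$

By Eq. (29), $\int_0^1j\,dz=\frac38+\frac18[\ln3-\mathrm{Li}_2(-2)]>0.69$. For $z\ge1$, $zj(z)$ increases from $j(1)>0.47$. Using Jensen's inequality on $(0,1)$, we obtain

$$e(a)>\frac{0.69^2}{1.69}+0.47\ln1.47>0.46,$$

and therefore $\kappa<0.23$.
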